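\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title[GCD sums by induction]{A short proof of G\'al's theorem and of its spectral refinement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the bounds of Lewko and Radziwi\l\l{} for the spectral norm of GCD matrices, for all $0<\alpha\leq 1$ and with the sharp constant $6e^{2\gamma}/\pi^2$ at $\alpha=1$, by a half-page induction on the number of primes. The induction uses only the Cauchy--Schwarz inequality and $2xy\leq x^2+y^2$. It needs no random model of the zeta function, no moment estimates and no analysis of extremal sets. We also obtain the second term in G\'al's theorem. With one more elementary inequality, the same induction recovers the sharp upper bound of de la Bret\`eche and Tenenbaum at $\alpha=\frac12$.
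\end{abstract}

\maketitle

\section{Introduction}

Given distinct positive integers $n_1,\ldots,n_k$ and an exponent $0<\alpha\leq 1$, consider the GCD sum
\begin{equation}\label{GCDSum}
\frac1k\sum_{i,j\leq k}\frac{(n_i,n_j)^{2\alpha}}{(n_in_j)^{\alpha}},
\end{equation}
and write $\Gamma_\alpha(k)$ for its supremum over all choices of the $k$ integers. This quantity controls variances in metric Diophantine approximation and in the theory of series of dilated functions.

In 1949 G\'al \cite{Gal} proved that $\Gamma_1(k)\asymp(\log\log k)^2$, through a long study of the sets that make (\ref{GCDSum}) large. Lewko and Radziwi\l\l{} \cite[Theorem 1]{LR} found a much shorter argument and showed that $\Gamma_1(k)\sim 6e^{2\gamma}\pi^{-2}(\log\log k)^2$, where $\gamma$ is Euler's constant. We give a simpler proof, which yields one more term.

\begin{theorem}\label{thm:asy}
For $k\geq 3$,
$$
\Gamma_1(k)=\frac{6e^{2\gamma}}{\pi^2}\big(\log\log k+\log\log\log k+O(1)\big)^2 .
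$$
\end{theorem}

Applications usually call for the largest possible \textit{spectral norm} of the underlying matrix,
$$
\Lambda_\alpha(k):=\sup_{n_1<\cdots<n_k}\ \sup_{\|c\|_2=1}\ \sum_{i,j\leq k}\frac{(n_i,n_j)^{2\alpha}}{(n_in_j)^{\alpha}}\,c(n_i)\overline{c(n_j)}.
$$
Clearly $1\leq\Gamma_\alpha(k)\leq\Lambda_\alpha(k)\leq k$. Aistleitner, Berkes and Seip \cite{ABS} estimated $\Lambda_\alpha(k)$ for $\alpha<1$, while the order of $\Lambda_1(k)$ was left open in \cite{ABS, ABSW}. The main theorem of \cite{LR} answers this question and covers the other exponents as well. Our purpose is to give a simpler proof of that theorem, in the following form.\footnote{This is \cite[Theorem 2]{LR}, with the $o(1)$ at $\alpha=1$ made explicit. In the arXiv version of \cite{LR} the quadratic form is printed with an extra factor $1/k$. We prove the intended, stronger statement without it.}

\begin{theorem}\label{thm:spec}
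Let $k\geq3$. Then
\begin{equation}\label{one}
\Lambda_1(k)\leq\frac{6e^{2\gamma}}{\pi^2}\big(\log\log k+\log\log\log k+O(1)\big)^2 .
\end{equation}
For each $\tfrac12<\alpha<1$ there is a constant $C(\alpha)$ such that
\begin{equation}\label{middle}
\Lambda_\alpha(k)\leq\exp\Big(C(\alpha)\frac{(\log k)^{1-\alpha}}{(\log\log k)^{\alpha}}\Big).
\end{equation}
For $0<\alpha\leq\tfrac12$ we have, with an absolute constant $C$,
\begin{equation}\label{low}
\Lambda_\alpha(k)\leq k^{1-2\alpha}\exp\big(C\sqrt{\log k\log\log k}\big).
\end{equation}
\end{theorem}

The proof in \cite{LR} expresses the quadratic form as an expectation weighted by a random Euler product, and controls the large values of that product by its high moments. It is the simplest earlier proof known to us, and later work such as \cite{BW, Yang} follows it.

Our proof stays with the finite matrix. We sort the integers by the exponent of one prime $p$, and observe that \emph{every class except a largest one contains at most half of them}. If the bound being proved contains a factor $k^{\varepsilon}$, then the induction hypothesis gains $2^{-\varepsilon}$ on each of these smaller classes. We therefore charge most of each cross term to a smaller class. This lowers the cost of a large prime from $1+O(p^{-\alpha})$ to $1+O(p^{-2\alpha}/\varepsilon)$, and the product of these costs converges when $\alpha>\frac12$.

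The closest earlier argument is that of Green and Walker \cite{GW}, which builds on Koukoulopoulos and Maynard \cite{KM}. For a different extremal problem about greatest common divisors, they induct on the number of primes, split by $p$-adic valuation, and use an $\varepsilon$ in the exponent to isolate one dominant class. We borrow that scheme. In our setting the form is positive, and the induction closes at once, with no minimal counterexample left to analyse. A gain from halving was used by Bondarenko, Hilberdink and Seip \cite{BHS}, after a reduction to divisor closed sets of square-free numbers. Our treatment of the cross terms is an instance of Schur's test. The passage from one coordinate to many is in the spirit of the proof of hypercontractivity \cite{Bonami}.

The estimate (\ref{low}) has been improved since \cite{LR}. For $\alpha<\frac12$ see \cite{BHS}, whose result we do not recover. For $\alpha=\frac12$, Bondarenko and Seip \cite{BS1, BS2} found the order of $\log\Lambda_{1/2}(k)$, and de la Bret\`eche and Tenenbaum \cite{BT} found its asymptotic value. Our induction gives their upper bound as well, once we keep track of how small the smaller classes are.

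\begin{theorem}[de la Bret\`eche and Tenenbaum]\label{thm:half}
As $k\to\infty$,
$$
\Lambda_{1/2}(k)\leq\exp\Bigg(\big(2\sqrt2+o(1)\big)\sqrt{\frac{\log k\,\log\log\log k}{\log\log k}}\Bigg).
$$
\end{theorem}

By \cite{BT} the constant $2\sqrt2$ cannot be lowered. Theorem \ref{thm:half} is a supplement and is not used elsewhere. The proof of Theorem \ref{thm:spec} is complete at the end of Section \ref{sec:spec}.

\section{Notation}

The letter $p$ denotes a prime, and $v_p(n)$ is the exponent of $p$ in $n$. Implied constants are absolute, except that they may depend on $s$ in (\ref{Chebyshev}) and on $\alpha$ in the proof of (\ref{middle}). Since $1\leq\Gamma_\alpha(k)\leq\Lambda_\alpha(k)\leq k$, it suffices to prove the three theorems for large $k$.

We use two classical facts about primes. By partial summation, Chebyshev's bound $\pi(y)\ll y/\log y$ gives, for $y\geq2$,
\begin{equation}\label{Chebyshev}
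\sum_{p\leq y}\frac1{p^{s}}\ll\frac{y^{1-s}}{\log y}\quad(0<s<1),\qquad
\sum_{p>y}\frac1{p^{s}}\ll\frac{y^{1-s}}{\log y}\quad(s>1).
\end{equation}
Mertens' theorem $\prod_{p\leq y}(1-1/p)^{-1}=e^\gamma\log y+O(1)$ gives
\begin{equation}\label{Mertens}
\prod_{p\leq y}\frac{p+1}{p-1}=\prod_{p\leq y}\frac{1-p^{-2}}{(1-p^{-1})^{2}}
=\frac{6e^{2\gamma}}{\pi^2}\big(\log y+O(1)\big)^2 .
\end{equation}

\section{The quadratic form}

For finitely supported functions $c,c':\mathbb N\to\mathbb C$ put
$$
\langle c,c'\rangle:=\sum_{m,n}K(m,n)c(m)\overline{c'(n)},\qquad
K(m,n):=\frac{(m,n)^{2\alpha}}{(mn)^\alpha}=\prod_p p^{-\alpha|v_p(m)-v_p(n)|},
$$
and let $Q(c):=\langle c,c\rangle$. This form is non-negative, by an identity going back to Smith \cite{Smith}. Indeed, the positive multiplicative function $J(d)=d^{2\alpha}\prod_{p\mid d}(1-p^{-2\alpha})$ satisfies $\sum_{d\mid n}J(d)=n^{2\alpha}$, and so
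$$
Q(c)=\sum_d J(d)\Big|\sum_{n:\ d\mid n}\frac{c(n)}{n^\alpha}\Big|^2\geq0 .
$$
Hence the Cauchy--Schwarz inequality $|\langle c,c'\rangle|\leq Q(c)^{1/2}Q(c')^{1/2}$ holds. We also set
$$
b_p:=\sum_{v\in\mathbb Z\setminus\{0\}}p^{-\alpha|v|}=\frac{2}{p^\alpha-1},
$$
and note that $b_p\leq7p^{-\alpha}$ when $\alpha\geq\frac12$.

\section{The product estimate}

All three parts of Theorem \ref{thm:spec} come from the following inequality.

\begin{proposition}\label{prop}
For all $0<\alpha\leq1$, $k\geq1$ and $\varepsilon>0$,
$$
\Lambda_\alpha(k)\leq k^{\varepsilon}\prod_p M_p,\qquad\text{where}\quad M_p:=1+\min\big(b_p,\,2b_p^2/\varepsilon\big).
$$
\end{proposition}

\begin{proof}
For a finite set of primes $\mathcal P$ let $M(\mathcal P)=\prod_{p\in\mathcal P}M_p$. We show by induction on $|\mathcal P|$, for all $k\geq 1$ at once, that
$$
Q(c)\leq k^\varepsilon M(\mathcal P)\|c\|_2^2
$$
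whenever the support of $c$ consists of $k$ integers whose prime factors all lie in $\mathcal P$. If $\mathcal P$ is empty, the support is $\{1\}$ and equality holds.

Otherwise pick $p\in\mathcal P$. For $i\geq0$ let $c_i(n)=c(p^in)$ if $p\nmid n$, and $c_i(n)=0$ if $p\mid n$. Let $k_i$ be the size of the support of $c_i$, and discard the indices with $k_i=0$. Then $\sum_ik_i=k$ and $\sum_i\|c_i\|_2^2=\|c\|_2^2$. Writing $x_i=Q(c_i)^{1/2}$, we have by Cauchy--Schwarz
$$
Q(c)=\sum_{i,j}p^{-\alpha|i-j|}\langle c_i,c_j\rangle\leq\sum_{i,j}p^{-\alpha|i-j|}x_ix_j .
$$
The induction hypothesis says that $x_i^2\leq k_i^\varepsilon M(\mathcal P\setminus\{p\})\|c_i\|_2^2$. So it is enough to prove
\begin{equation}\label{local}
\sum_{i,j}p^{-\alpha|i-j|}x_ix_j\leq M_p\sum_i\Big(\frac{k}{k_i}\Big)^{\varepsilon}x_i^2 .
\end{equation}

Choose $h$ with $k_h$ maximal. Then $k/k_i\geq2$ for every $i\neq h$. Let $s=\min(1,2b_p/\varepsilon)$, and bound the cross terms by
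$$
2x_hx_j\leq sx_h^2+\frac{x_j^2}{s},\qquad 2x_ix_j\leq\frac{x_i^2+x_j^2}{s}\qquad(i,j\neq h).
$$
Since $\sum_{j\neq i}p^{-\alpha|i-j|}\leq b_p$ for each $i$, the left side of (\ref{local}) is at most
$$
(1+sb_p)\,x_h^2+\Big(1+\frac{b_p}{s}\Big)\sum_{i\neq h}x_i^2 .
$$
The first coefficient equals $M_p$. The second equals $M_p$ if $s=1$, and equals $1+\varepsilon/2\leq2^\varepsilon$ if $s<1$. In both cases it is at most $2^\varepsilon M_p$, and (\ref{local}) follows.
\end{proof}

\section{Proof of Theorem \ref{thm:spec}}\label{sec:spec}

Suppose first that $\frac12<\alpha\leq1$. Put
$$
y=\log k\log\log k,\qquad\varepsilon=y^{-\alpha},\qquad
E=\varepsilon\log k=\frac{(\log k)^{1-\alpha}}{(\log\log k)^\alpha}\asymp\frac{y^{1-\alpha}}{\log y}.
$$
By (\ref{Chebyshev}) we have $\sum_{p>y}2b_p^2/\varepsilon\ll y^\alpha\sum_{p>y}p^{-2\alpha}\ll E$. Proposition \ref{prop} therefore gives
$$
\Lambda_\alpha(k)\leq e^{O(E)}\prod_{p\leq y}(1+b_p).
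$$
If $\alpha=1$, then $e^{O(E)}=1+O(1/\log y)$ and the product is (\ref{Mertens}). This proves (\ref{one}). If $\alpha<1$, then $\sum_{p\leq y}b_p\ll E$ by (\ref{Chebyshev}). This proves (\ref{middle}).

Now let $0<\alpha\leq\frac12$. As in \cite{LR}, we compare with the exponent $\sigma=\frac12+1/\log k$. For that exponent,
$$
\sum_pb_p^2\leq49\sum_pp^{-2\sigma}\leq49\log\zeta(2\sigma)\leq49\log\log k,
$$
because $\zeta(2\sigma)\leq1+1/(2\sigma-1)\leq\log k$. Proposition \ref{prop} with $\varepsilon=10\sqrt{\log\log k/\log k}$ gives
$$
\Lambda_\sigma(k)\leq\exp\big(20\sqrt{\log k\log\log k}\big).
$$
For every $t>0$ we have
$$
t^\alpha\leq k^{-2\alpha}+k^{2\sigma-2\alpha}t^\sigma ,
$$
since the first term suffices when $t\leq k^{-2}$ and the second when $t>k^{-2}$. Take $t=(m,n)^2/(mn)$, multiply by $|c(m)c(n)|$, and sum over $m,n\in\{n_1,\ldots,n_k\}$. As $(\sum_n|c(n)|)^2\leq k\|c\|_2^2$ and $k^{2\sigma}=e^2k$, we obtain
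$$
\Lambda_\alpha(k)\leq k^{1-2\alpha}\big(1+e^2\Lambda_\sigma(k)\big).
$$
This proves (\ref{low}). \qed

\section{Proof of Theorem \ref{thm:asy}}

The upper bound follows from (\ref{one}). For the lower bound we use the divisors of a smooth number, as in \cite{Gal, LR}. To reach the second term we let the exponent of $p$ decrease like $1/p$. The resonator in \cite{AMM} has a similar shape.

Let $z=\delta\log k\log\log k$, with $\delta>0$ a small absolute constant. For $p\leq z$ put $\ell_p=\lfloor z/p\rfloor\geq z/(2p)$, and let $\mathcal D$ be the set of divisors of $\prod_{p\leq z}p^{\ell_p-1}$. Then
$$
\log|\mathcal D|\leq\sum_{p\leq z}\log\frac zp=\int_2^z\frac{\pi(t)}{t}\,dt\ll\frac{z}{\log z},
$$
so we can fix $\delta$ such that $|\mathcal D|\leq\sqrt k$ for all large $k$. With $\alpha=1$, the GCD sum of $\mathcal D$ factors as
$$
G:=\frac1{|\mathcal D|}\sum_{m,n\in\mathcal D}K(m,n)
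=\prod_{p\leq z}\Big(1+2\sum_{1\leq v<\ell_p}\Big(1-\frac v{\ell_p}\Big)p^{-v}\Big).
$$
Extending the inner sum to all $v\geq1$ adds only non-positive terms. So the factor at $p$ is at least
$$
\frac{p+1}{p-1}\Big(1-\frac{2p}{\ell_p(p^2-1)}\Big)\geq\frac{p+1}{p-1}\Big(1-\frac6z\Big).
$$
Since $(1-6/z)^{\pi(z)}=1+O(1/\log z)$, it follows from (\ref{Mertens}) that
$$
G\geq\frac{6e^{2\gamma}}{\pi^2}\big(\log z+O(1)\big)^2 .
$$
Finally, take a prime $q>z$. The sets $q^j\mathcal D$ with $1\leq j\leq k/|\mathcal D|$ are disjoint, and each has GCD sum $G$. Their union has between $k-\sqrt k$ and $k$ elements, and we complete it arbitrarily to a set of $k$ positive integers. All terms of (\ref{GCDSum}) are positive, so $\Gamma_1(k)\geq(1-k^{-1/2})G$. Since $\log z=\log\log k+\log\log\log k+O(1)$, the theorem follows. \qed

\section{Proof of Theorem \ref{thm:half}}

Let $\alpha=\frac12$. The induction in Proposition \ref{prop} works for any constants $M_p\geq1$ such that (\ref{local}) holds for all finite families of reals $x_i\geq0$ and positive integers $k_i$, with $k=\sum_i k_i$. For large primes we use a different constant. The weight $\log(p/y)$ below, and the integral to which it leads, have counterparts in \cite{BS1}.

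\begin{lemma}\label{lem:half}
Let $0<\varepsilon\leq1$ and $y=100/\varepsilon^2$. For $p>y$, inequality \eqref{local} holds with $M_p$ replaced by
$$
M_p'=1+\frac{2}{\varepsilon(p-1)\log(p/y)}.
$$
\end{lemma}

\begin{proof}
Choose $h$ with $k_h$ maximal, and put
$$
\theta=1-\frac{k_h}{k},\qquad w=\Big(\sum_{i\neq h}x_i^2\Big)^{1/2},\qquad \rho=\Big(\frac2{p-1}\Big)^{1/2}.
$$
By Cauchy--Schwarz, $\sum_{i\neq h}p^{-|i-h|/2}x_i\leq\rho w$. Also $b_p\leq2/(10/\varepsilon-1)\leq\varepsilon/4$. So for every $t>0$ the left side of (\ref{local}) is at most
$$
x_h^2+2\rho x_hw+(1+b_p)w^2\leq\Big(1+\frac{\rho^2}{\varepsilon t}\Big)x_h^2+\Big(1+\varepsilon\Big(t+\frac14\Big)\Big)w^2 .
$$
We compare these coefficients with $(k/k_i)^\varepsilon\geq1+\varepsilon\log(k/k_i)$.

If $\theta\geq y/(2p)$, take $t=\frac14$. Then
$$
\frac{\rho^2}{\varepsilon t}=\frac{8}{\varepsilon(p-1)}\leq\frac{50}{\varepsilon p}\leq\varepsilon\theta\leq\varepsilon\log\frac k{k_h},
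$$
and $t+\frac14\leq\log2\leq\log(k/k_i)$ for $i\neq h$. Thus (\ref{local}) holds even with the constant $1$.

If $\theta<y/(2p)$, take $t=\log(p/y)$. The coefficient of $x_h^2$ is then $M_p'$. For $i\neq h$ we have $k_i\leq\theta k$, so $\log(k/k_i)\geq\log(2p/y)\geq t+\frac14$. Thus (\ref{local}) holds with the constant $M_p'$.
\end{proof}

Run the induction with $M_p\leq1+b_p$ for $p\leq ey$, and with $M_p'$ for $p>ey$. This gives
$$
\log\Lambda_{1/2}(k)\leq\varepsilon\log k+\sum_{p\leq ey}b_p+\frac2\varepsilon\sum_{p>ey}\frac1{(p-1)\log(p/y)} .
$$
By (\ref{Chebyshev}) the first sum is $\ll\sqrt y/\log y\ll1/(\varepsilon\log y)$. In the second, replacing $p-1$ by $p$ costs $O(1/y)$. We then apply partial summation to Mertens' estimate $\sum_{p\leq x}1/p=\log\log x+B+O(1/\log x)$, where $B$ is a constant. Since $1/\log(x/y)$ decreases from $1$ to $0$ on $[ey,\infty)$, the second sum equals
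$$
\int_{ey}^\infty\frac{dx}{x\log x\log(x/y)}+O\Big(\frac1{\log y}\Big)=\frac{\log(1+\log y)+O(1)}{\log y}.
$$
Therefore
$$
\log\Lambda_{1/2}(k)\leq\varepsilon\log k+\frac{2\log\log y+O(1)}{\varepsilon\log y}.
$$
Choose $\varepsilon^2=2\log\log\log k/(\log k\log\log k)$. Then $\log y\sim\log\log k$, and each of the two terms on the right is asymptotic to $\sqrt{2\log k\log\log\log k/\log\log k}$. \qed

\section{Discussion of the relation to the random model}

The proof of Theorem \ref{thm:spec} in \cite{LR} has four steps before any parameters are chosen. It constructs a random Euler product $\zeta(\alpha,X)$, identifies $\zeta(2\alpha)Q(c)$ with an expectation weighted by $|\zeta(\alpha,X)|^2$, estimates $\mathbb E|\zeta(\alpha,X)|^{2\ell}$ uniformly in $\ell$ by means of Bessel functions, and truncates according to the size of $|\zeta(\alpha,X)|$. Proposition \ref{prop} replaces all four, with $\varepsilon$ in the role of $1/\ell$. The two proofs share the prime sums (\ref{Chebyshev}) and (\ref{Mertens}), and the comparison with the exponent $\frac12+1/\log k$.

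The random model has a further use in \cite{LR}: it explains why (\ref{middle}) resembles the conjectured maximal order of $\zeta(\alpha+it)$. Our argument does not address that connection, and we have not revisited the applications to series of dilated functions given there.

\begin{thebibliography}{99}

\bibitem{ABS} C. Aistleitner, I. Berkes and K. Seip, \emph{GCD sums from Poisson integrals and systems of dilated functions}, J. Eur. Math. Soc. \textbf{17} (2015), 1517--1546.

\bibitem{ABSW} C. Aistleitner, I. Berkes, K. Seip and M. Weber, \emph{Convergence of series of dilated functions and spectral norms of GCD matrices}, Acta Arith. \textbf{168} (2015), 221--246.

\bibitem{AMM} C. Aistleitner, K. Mahatab and M. Munsch, \emph{Extreme values of the Riemann zeta function on the 1-line}, Int. Math. Res. Not. IMRN (2019), 6924--6932.

\bibitem{BW} T. F. Bloom and A. Walker, \emph{GCD sums and sum-product estimates}, Israel J. Math. \textbf{235} (2020), 1--11.

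\bibitem{Bonami} A. Bonami, \emph{\'Etude des coefficients de Fourier des fonctions de $L^p(G)$}, Ann. Inst. Fourier \textbf{20} (1970), 335--402.

\bibitem{BHS} A. Bondarenko, T. Hilberdink and K. Seip, \emph{G\'al-type GCD sums beyond the critical line}, J. Number Theory \textbf{166} (2016), 93--104.

\bibitem{BS1} A. Bondarenko and K. Seip, \emph{GCD sums and complete sets of square-free numbers}, Bull. Lond. Math. Soc. \textbf{47} (2015), 29--41.

\bibitem{BS2} A. Bondarenko and K. Seip, \emph{Large greatest common divisor sums and extreme values of the Riemann zeta function}, Duke Math. J. \textbf{166} (2017), 1685--1701.

\bibitem{BT} R. de la Bret\`eche and G. Tenenbaum, \emph{Sommes de G\'al et applications}, Proc. Lond. Math. Soc. \textbf{119} (2019), 104--134.

\bibitem{Gal} I. S. G\'al, \emph{A theorem concerning Diophantine approximations}, Nieuw Arch. Wiskunde \textbf{23} (1949), 13--38.

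\bibitem{GW} B. Green and A. Walker, \emph{Extremal problems for GCDs}, Combin. Probab. Comput. \textbf{30} (2021), 922--929.

\bibitem{KM} D. Koukoulopoulos and J. Maynard, \emph{On the Duffin--Schaeffer conjecture}, Ann. of Math. \textbf{192} (2020), 251--307.

\bibitem{LR} M. Lewko and M. Radziwi\l\l, \emph{Refinements of G\'al's theorem and applications}, Adv. Math. \textbf{305} (2017), 280--297; arXiv:1408.2334.

\bibitem{Smith} H. J. S. Smith, \emph{On the value of a certain arithmetical determinant}, Proc. Lond. Math. Soc. \textbf{7} (1875/76), 208--212.

\bibitem{Yang} D. Yang, \emph{A note on log-type GCD sums and derivatives of the Riemann zeta function}, arXiv:2201.12968.

\end{thebibliography}

\end{document}
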